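\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\BV}[1]{\|#1\|_{\rm v}}

\title{An all-multipole test of spherical symmetry with inclined orbits around Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting the frequency combs radiated by an inclined periodic orbit has been proposed as a model-independent way to exclude spherical black holes. We show that the count fails beyond the quadrupole approximation, because a generic Schwarzschild geodesic radiates infinitely many combs. We replace it with a test that holds at all multipole orders. Spherical symmetry restricts an adiabatic waveform to the harmonics of two phases, whatever the metric and the field equations. In contrast, the Teukolsky spectrum of every nonresonant, eccentric, inclined Kerr geodesic requires three. For almost every inspiral we obtain the exact fitting factor of two-phase templates in the limit of small mass ratio. Its square is the fraction of the signal power that lies, at each instant, on the best plane of the harmonic lattice, and it is below unity for every nonzero spin. For finite data, any three frequency tracks from a spherical spacetime must be linearly dependent. This gives a null test that needs no harmonic identification and has an explicit false-alarm bound.
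\end{abstract}

\section{Introduction}
\label{sec:intro}

An extreme mass ratio inspiral (EMRI) remains in the band of LISA, Taiji or TianQin~\cite{LISA,Taiji,TianQin} for months to years, and its phase records the geometry of the central object. Fits with Kerr waveforms are expected to give the spin to about $10^{-4}$ or better~\cite{BarackCutler,Babak17}. Parametrized extensions constrain higher multipole moments and broken symmetries~\cite{Ryan,Fransen,Muguruza}. These inferences presuppose a family of metrics and a law of radiation reaction. It is a separate question whether the data can show, without either assumption, that the central object is not spherical.

Periodic orbits~\cite{Levin,Grossman} have recently been applied to this question. Huang et al.~\cite{Huang} showed that the quadrupole radiation of an inclined $r$--$\theta$ periodic Kerr orbit consists of five frequency combs, whereas that of an orbit in a static spherical spacetime has at most three. They proposed the five combs as a null test and derived a lower bound on the mismatch with planar quadrupole templates over one coherence time. A related study~\cite{Huang2} examines the Kerr--Schwarzschild degeneracy of equatorial orbits and its weakening by nodal sidebands. The three-comb limit and the mismatch bound both rest on the quadrupole formula. The orbits in question, however, have periastra of a few gravitational radii, where higher multipoles are not small.

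A description that includes all multipoles is available. An adiabatic EMRI waveform is a sum of harmonics of three slowly evolving frequencies~\cite{Drasco,Hinderer,Hughes21}. This form underlies phenomenological searches~\cite{Wang,Speri} and the assignment of harmonic numbers to detected tracks~\cite{Fantoccoli}. Radiation reaction is known to weaken the confusion between geodesics of different spacetimes~\cite{Glampedakis}. For quasicircular binaries, the loss of nonprecessing templates is governed by the power in the precession sidebands~\cite{Brown,Fairhurst}. We build on these ideas, but allow the template an arbitrary frequency evolution and arbitrary multipole amplitudes.

In this paper, we show that the reliable signature of broken spherical symmetry is the number of independent phases in the signal. The number of combs is not such a signature: a Schwarzschild geodesic with an irrational frequency ratio radiates infinitely many, and its frequency grid can coincide with that of a periodic Kerr orbit. We prove that the full Teukolsky spectrum of every nonresonant, eccentric, inclined Kerr geodesic has rank three, while spherical symmetry allows rank two at most. Our main result, Eq.~\eqref{eq:main}, is the exact limiting fitting factor of two-phase templates against a Kerr inspiral. It extends the exclusion of Ref.~\cite{Huang} from quadrupole templates to all multipoles, from periodic orbits to almost every inclined eccentric inspiral, and from one coherence time to the radiation-reaction time. We also give a test for finite data that uses three frequency tracks. All results are analytical. We do not revisit the Fisher estimates of the spin in Ref.~\cite{Huang}.

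Section~\ref{sec:orbits} derives the phase structure of Kerr and spherical orbits and shows that almost every inspiral is nonresonant. Section~\ref{sec:waves} treats the spectrum, the fitting factor and the three-track test. Section~\ref{sec:conclusions} gives our conclusions.

\section{Orbital phases in Kerr and spherically symmetric spacetimes}
\label{sec:orbits}

We first identify what spherical symmetry alone implies for a waveform, and then ask which Kerr orbits can violate it.

\subsection{Fundamental frequencies and the two-phase form}
\label{sec:phases}

We set $G=c=M=1$ and take $0<a<1$. A stable bound Kerr geodesic is labeled by $I=(E,L_z,Q)$, or by the semi-latus rectum $p$, the eccentricity $e$ and $x=\cos\iota$. Its apastron is $r_1=p/(1-e)$. Throughout, ``eccentric and inclined'' means $0<e<1$ and $0<|x|<1$. Such a geodesic lies on a three-torus in phase space, with angles $\bm w=(w_r,w_\theta,w_\varphi)$ that advance uniformly in Boyer--Lindquist time~\cite{Schmidt},
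\begin{equation}
\frac{\dd\bm w}{\dd t}=\bm\Omega=(\Omega_r,\Omega_\theta,\Omega_\varphi).
\end{equation}
Let $\bm z(\bm w)$ be the position of the body. A shift of $w_\varphi$ rotates it about the spin axis. The position and $I$ fix the momenta $p_r$ and $p_\theta$ up to sign, so
\begin{equation}
\text{at most four points }\bm w\text{ of the torus have the same position }\bm z(\bm w).
\label{eq:finite}
\end{equation}
Harmonics are labeled by $\bm k=(k_r,k_\theta,m)\in\mathbb Z^3$ and have frequency $\omega_{\bm k}=\bm k\cdot\bm\Omega$. The orbit is nonresonant if $\omega_{\bm k}\neq0$ for all $\bm k\ne0$.

With $s=\operatorname{sgn}L_z$ and the nodal frequency $\Omega_{\rm nod}=\Omega_\varphi-s\Omega_\theta$, the two frequency ratios have the weak-field expansions~\cite{Schmidt,Huang}
\begin{equation}
q_\theta\equiv\frac{\Omega_\theta}{\Omega_r}-1=3u^2+O(u^3),\qquad
\nu\equiv\frac{\Omega_{\rm nod}}{\Omega_r}=2au^3+O(u^4),\qquad u\equiv p^{-1/2}.
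\label{eq:weak}
\end{equation}
The remainders are uniform on compact ranges of $e$ and $x$.

Now consider any stationary, spherically symmetric background, in any theory of gravity. We assume that a structureless body follows a bound orbit, and that the radiation is determined by the orbit in a way that respects rotations and time translations. The orbit is planar, and advancing it by one radial period $T_r$ is the same as rotating it by $\Omega_\varphi T_r$ about its normal. Measuring the observer's angles $(\Theta,\Phi)$ from that normal, each polarization therefore obeys
\begin{equation}
h(t+T_r;\Theta,\Phi)=h(t;\Theta,\Phi-\Omega_\varphi T_r).
\end{equation}
The coefficient of $e^{im\Phi}$ is then $e^{-im\Omega_\varphi t}$ times a $T_r$-periodic function, and all lines lie at $n\Omega_r+m\Omega_\varphi$ with integer $n$ and $m$. No multipole expansion has been used, and nothing restricts $m$ to $0,\pm2$.

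Under adiabatic radiation reaction, the amplitudes and frequencies become functions of a slow time $\tau=t/T\in[0,1]$, where the duration $T$ scales as the inverse mass ratio~\cite{Hinderer,Hughes21}. The waveform takes the \emph{two-phase form}
\begin{equation}
g(t)=\sum_{\bm l\in\mathbb Z^2}B_{\bm l}(\tau)\,e^{-i\bm l\cdot\bm\xi(t)},\qquad
\frac{\dd\bm\xi}{\dd t}=\bm W(\tau)\in\mathbb R^2 .
\label{eq:two}
\end{equation}
This is our null hypothesis. The metric, the field equations and the fluxes enter only through $\bm W$ and $B_{\bm l}$, which we leave free.

\subsection{Resonances along an inspiral}
\label{sec:resonance}

An $r$--$\theta$ periodic Kerr orbit satisfies the null hypothesis exactly. If $\Omega_r=N_r\omega_c$ and $\Omega_\theta=N_\theta\omega_c$ with integers $N_r$ and $N_\theta$, then
\begin{equation}
\omega_{\bm k}=\bigl[k_rN_r+(k_\theta+sm)N_\theta\bigr]\omega_c+m\Omega_{\rm nod},
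\label{eq:periodic}
\end{equation}
which is the comb structure of Ref.~\cite{Huang}. The waveform thus has the form~\eqref{eq:two}, with $\bm W=(\omega_c,\Omega_{\rm nod})$. Telling it apart from a spherical source requires information beyond that form, such as a model for the amplitudes.

An inspiral does not normally remain on such an orbit. Let it obey
\begin{equation}
\frac{\dd I}{\dd\tau}=\mathcal G(I)
\label{eq:flow}
\end{equation}
on the set $\mathcal U$ of stable, eccentric, inclined orbits with a given sign of $L_z$. \emph{For every locally Lipschitz $\mathcal G$ and almost every initial orbit, the inspiral is nonresonant at almost every $\tau$.}

The argument is the one used in Anosov's averaging theorem~\cite{Anosov}. The set $\mathcal U$ is open, and it is connected because it is the region $p>p_s(a,e,x)$ outside the separatrix~\cite{Stein}. The frequencies are ratios of integrals between simple turning points, so they are analytic in $I$ on $\mathcal U$. Moreover,
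\begin{equation}
\frac{\omega_{\bm k}}{\Omega_r}=(k_r+k_\theta+sm)+(k_\theta+sm)\,q_\theta+m\nu .
\end{equation}
If this vanishes identically, the orders $u^0$, $u^2$ and $u^3$ of Eq.~\eqref{eq:weak} give $\bm k=0$, since $a\neq0$. Each resonance is therefore the zero set of a nonzero analytic function, and their countable union has measure zero. At fixed $\tau$ the map $I(0)\mapsto I(\tau)$ is locally bi-Lipschitz, so the initial orbits that are resonant at that $\tau$ also have measure zero. Fubini's theorem completes the argument.

We call an inspiral with this property nonresonant. It may still cross infinitely many resonances, including every periodic orbit on its way.

\section{Gravitational-wave spectra and tests of spherical symmetry}
\label{sec:waves}

The orbit has three independent phases. We now show that the radiation carries all three, and determine how much of it a two-phase template must miss.

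\subsection{Rank of the spectrum and the failure of comb counting}
\label{sec:rank}

For a point mass $\mu$ on a nonresonant geodesic, the Teukolsky formalism gives~\cite{Teukolsky,Drasco}
\begin{equation}
h_+-ih_\times=\frac1{D_L}\sum_{\bm k\neq0}H_{\bm k}(\Theta)\,e^{im\Phi-i\bm k\cdot\bm w},\qquad
H_{\bm k}=-\frac{2}{\omega_{\bm k}^2}\sum_\ell Z_{\ell\bm k}S_{\ell\bm k}(\Theta),
\end{equation}
where the $S_{\ell\bm k}$ are spin-weighted spheroidal harmonics, orthogonal at fixed $\bm k$. We use three standard properties of this solution.

(i) The Weyl scalar at the point $\bm y=(r,\theta,\varphi)$ depends on time only through the angles, $\psi_4=\Psi(\bm y;\bm w)$, and is continuous for $\bm y\neq\bm z(\bm w)$. For $r>r_1$ and $\bm k\neq0$, its Fourier coefficient on the torus is~\cite{Drasco}
\begin{equation}
\Psi_{\bm k}(\bm y)=(r-ia\cos\theta)^{-4}\sum_\ell Z_{\ell\bm k}R^{\rm up}_{\ell\bm k}(r)S_{\ell\bm k}(\theta)\,e^{im\varphi},
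\label{eq:up}
\end{equation}
where $R^{\rm up}$ is the outgoing homogeneous radial solution.

(ii) At a small distance $\varrho$ from the body, in the direction $\hat{\bm n}$ of its rest frame, the perturbed curvature is dominated by the Coulomb tidal field $\mu(\delta_{ij}-3\hat n_i\hat n_j)/\varrho^3$~\cite{PPV}. The null bivector that defines $\psi_4$ corresponds in this frame to a complex vector $\bm b\neq0$ with $\bm b\cdot\bm b=0$. Hence $\psi_4\propto\mu(\hat{\bm n}\cdot\bm b)^2/\varrho^3$ at leading order, which diverges along all but two directions.

(iii) At fixed $\omega_{\bm k}\neq0$, the centrifugal barrier makes $Z_{\ell\bm k}$ decay faster than any exponential in $\ell$. Each $H_{\bm k}$ is therefore analytic on $0<\Theta<\pi$. This property is needed only to pass from the whole sky to a single observer.

\emph{Every nonresonant, eccentric, inclined Kerr geodesic radiates in three linearly independent harmonics $\bm k$. All three are present for all but countably many $\Theta$.}

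Suppose instead that there is a vector $\bm v\neq0$ such that $H_{\bm k}\equiv0$ whenever $\bm k\cdot\bm v\neq0$. Orthogonality gives $Z_{\ell\bm k}=0$ for these $\bm k$ and all $\ell$. By Eq.~\eqref{eq:up}, the corresponding $\Psi_{\bm k}$ vanish for $r>r_1$. A continuous function on the torus is determined by its Fourier coefficients, so
\begin{equation}
\Psi(\bm y;\bm w+\lambda\bm v)=\Psi(\bm y;\bm w)\qquad\text{for } r>r_1 \text{ and all real }\lambda .
\label{eq:invariant}
\end{equation}
Choose $\bm w$ with the body at apastron. Let $\bm y$ approach $\bm z(\bm w)$ from $r>r_1$, avoiding the two exceptional directions. The right side of Eq.~\eqref{eq:invariant} diverges by (ii). By (i), the left side can diverge only if $\bm z(\bm w+\lambda\bm v)=\bm z(\bm w)$. This must hold for every $\lambda$, which contradicts Eq.~\eqref{eq:finite}. Thus three independent $\bm k$ have $H_{\bm k}\not\equiv0$, and by (iii) their zeros in $\Theta$ are isolated.

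For the quadrupole kludge~\cite{Kludge} used in Ref.~\cite{Huang}, the same conclusion holds at every $0<\Theta<\pi$ without (i)--(iii). The $m=2$ and $m=0$ parts of the strain are nonzero multiples of the second time derivatives of $r^2\sin^2\theta\,e^{2i\varphi}$ and $r^2(3\cos^2\theta-1)$. Differentiation removes only the harmonic $\bm k=0$. If all radiated harmonics were orthogonal to $\bm v$, both functions would be constant along $\bm w+\lambda\bm v$. Their values leave finitely many positions, again contradicting Eq.~\eqref{eq:finite}.

The singularity of $\psi_4$ also determines the number of combs. \emph{Every stable, bound, eccentric Schwarzschild geodesic with irrational $\Omega_\varphi/\Omega_r$ radiates infinitely many distinct combs.}

Place the orbit in the equatorial plane, so that the torus has angles $(w_r,w_\varphi)$, and suppose that only $|m|\le m_0$ radiate. For $r>r_1$, $\Psi$ is then a trigonometric polynomial of degree at most $m_0$ in $w_\varphi$. Its value at an apastron point $\bm w$ is a fixed linear combination of its values at $2m_0+1$ other choices of $w_\varphi$. For those choices the body is elsewhere, so the values stay bounded as $\bm y\to\bm z(\bm w)$. This contradicts (ii). Infinitely many $m$ therefore radiate, and their offsets $m\Omega_\varphi$ are distinct modulo $\Omega_r$. By (iii), they are all present for all but countably many $\Theta$.

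These combs can sit exactly where the Kerr combs do. At fixed $e$, the Schwarzschild ratio $\Omega_\varphi/\Omega_r$ varies continuously from $1$ at $p=\infty$ to infinity at the separatrix. Given a periodic Kerr orbit, we can thus choose $p$ and the mass so that
\begin{equation}
\Omega_r^{\rm Schw}=\omega_c,\qquad \Omega_\varphi^{\rm Schw}\equiv\Omega_{\rm nod}\pmod{\omega_c}.
\end{equation}
The Schwarzschild grid then coincides with Eq.~\eqref{eq:periodic}, comb by comb. For the reference orbit of Ref.~\cite{Huang}, which has $q_\theta=2$ and $\nu=0.311$, one takes $\Omega_\varphi^{\rm Schw}/\Omega_r^{\rm Schw}=3.311$. The Schwarzschild $m=1$ comb then falls on the Kerr satellite comb.

The extra combs need not be weak. For a circular orbit, the $(\ell,m)=(2,1)$ and $(3,3)$ modes carry fractions $1/(36r)$ and $1215/(896r)$ of the quadrupole flux at leading order~\cite{Poisson}. The latter is about $0.2$ at $r=6$. The quadrupole calculations of Ref.~\cite{Huang} are not contradicted, but the presence of five combs does not by itself exclude a spherical spacetime.

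\subsection{Fitting factor of spherical templates}
\label{sec:ff}

Consider a nonresonant inspiral that stays in a compact part of $\mathcal U$ for $0\le\tau\le1$. Its two polarizations form the real vector
\begin{equation}
h(t)=\sum_{\bm k\neq0}A_{\bm k}(\tau)\,e^{-i\bm k\cdot\bm w(t)},\qquad
\frac{\dd\bm w}{\dd t}=\bm\Omega(\tau),\qquad A_{-\bm k}=A_{\bm k}^* .
\end{equation}
As usual for adiabatic signals~\cite{BarackCutler}, we whiten each harmonic by absorbing $S_n^{-1/2}$, evaluated at its instantaneous frequency, into its amplitude. Whitening preserves the form~\eqref{eq:two}. Up to a constant, the inner product is then $(h,g)=\int_0^1h\cdot g\,\dd\tau$, with norm $\|\cdot\|$. Note that $A_{\bm k}\ne0$ whenever $H_{\bm k}\neq0$.

Slow variation is measured by
\begin{equation}
\BV f=\sup|f|+\Var f ,
\end{equation}
where $\Var$ is the total variation on $[0,1]$. This norm is submultiplicative. We assume that the $A_{\bm k}$ are continuous and that $\mathcal A=\sum_{\bm k}\BV{A_{\bm k}}$ is finite. For integer vectors $|\cdot|$ denotes the largest absolute component, and for $\bm\Omega$ and $\bm W$ the variation is summed over components.

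Let $\mathcal S_C$ be the set of all real two-phase waveforms~\eqref{eq:two} with
\begin{equation}
\|g\|=1,\qquad \Var\bm W\le C,\qquad \sum_{\bm l}(1+|\bm l|)\BV{B_{\bm l}}\le C .
\label{eq:class}
\end{equation}
These conditions say only that the template evolves slowly and that its harmonic sum converges. The constant $C$ is arbitrary but does not grow with $T$. Some such condition is unavoidable, because the single phase $2\pi t/T$ can represent any signal by a Fourier series. The fitting factor~\cite{Apostolatos} is
\begin{equation}
\mathcal F_C(T)=\sup_{g\in\mathcal S_C}\frac{(h,g)}{\|h\|}.
\end{equation}

A lattice plane $\Pi$ is a plane through the origin spanned by two integer vectors. Define the total power and the power on the best plane,
\begin{equation}
P(\tau)=\sum_{\bm k}|A_{\bm k}(\tau)|^2,\qquad
P_*(\tau)=\sup_\Pi\sum_{\bm k\in\Pi}|A_{\bm k}(\tau)|^2 .
\end{equation}
\emph{For every nonresonant inspiral and every $C$,}
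\begin{equation}
\boxed{\;\limsup_{T\to\infty}\mathcal F_C(T)\le\mathcal F_\infty,\qquad
\mathcal F_\infty^2=\frac{\int_0^1P_*\,\dd\tau}{\int_0^1P\,\dd\tau}\; .}
\label{eq:main}
\end{equation}
\emph{The bound is sharp: $\sup_C\liminf_{T\to\infty}\mathcal F_C(T)=\mathcal F_\infty$. For every nonzero spin and almost every viewing angle, $\mathcal F_\infty<1$.}

The idea is that a template can gain overlap only from lines whose frequencies it follows, and that these lines must be coplanar. We prove an explicit inequality at finite $T$ and then take the limit.

We begin with an estimate for oscillatory integrals. Let $f$ and the real function $d$ have bounded variation, let $\dd\phi/\dd\tau=Td$, and let $\delta>0$. Then
\begin{equation}
\Bigl|\int_0^1fe^{-i\phi}\,\dd\tau\Bigr|\le\int_{|d|<\delta}|f|\,\dd\tau
+\frac2T\Bigl(\frac{\BV f}{\delta}+\frac{\sup|f|\,\Var d}{\delta^2}\Bigr).
\label{eq:parts}
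\end{equation}
To see this, set $U=d/\max(d^2,\delta^2)$, so that $|U|\le1/\delta$ and $\Var U\le\Var d/\delta^2$. Write $f=f(1-Ud)+fUd$. The factor $1-Ud$ lies in $[0,1]$ and vanishes for $|d|\ge\delta$, which gives the first term. Integration by parts bounds the contribution of $fUd$ by $[2\sup|fU|+\Var(fU)]/T$, which gives the second.

Next fix integers $K,N\ge1$, and let $h_K$ and $g_N$ be the sums restricted to $|\bm k|\le K$ and $|\bm l|\le N$. For each retained Kerr line, define the detuning from the nearest template line and a cutoff,
\begin{equation}
D_{\bm k}=\min_{|\bm l|\le N}|\bm k\cdot\bm\Omega-\bm l\cdot\bm W|,\qquad
\gamma_{\bm k}=\min\bigl\{1,\max\{0,\,2-D_{\bm k}/\delta\}\bigr\}.
\end{equation}
Thus $\gamma_{\bm k}=1$ for $D_{\bm k}\le\delta$ and $\gamma_{\bm k}=0$ for $D_{\bm k}\ge2\delta$. With $V=K\Var\bm\Omega+NC$, every detuning has variation at most $V$, and $\Var\gamma_{\bm k}\le V/\delta$. Define also the near-resonant times
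\begin{equation}
\mathcal R=\bigl\{\tau:\ |\bm k\cdot\bm\Omega(\tau)|\le12N^2\delta\ \text{ for some integer }\bm k\text{ with }0<|\bm k|\le6N^2K\bigr\}.
\end{equation}
This set, of measure $|\mathcal R|$, does not depend on the template.

Outside $\mathcal R$, the lines with $\gamma_{\bm k}>0$ lie in one lattice plane. Otherwise there would be three independent vectors $\bm k_i$, and three template indices $\bm l_i$, with $|\bm k_i\cdot\bm\Omega-\bm l_i\cdot\bm W|\le2\delta$. Any three vectors $\bm l_i\in\mathbb Z^2$ with $|\bm l_i|\le N$ obey a nontrivial integer relation
\begin{equation}
\sum_{i=1}^3c_i\bm l_i=0,\qquad |c_i|\le2N^2 .
\end{equation}
If they span the plane, the $c_i$ are their signed $2\times2$ minors. If they are collinear, a relation between two of them with $|c_i|\le N$ suffices. The vector $\bm k'=\sum_ic_i\bm k_i$ is nonzero by independence, and it satisfies
\begin{equation}
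|\bm k'|\le6N^2K,\qquad
|\bm k'\cdot\bm\Omega|=\Bigl|\sum_ic_i(\bm k_i\cdot\bm\Omega-\bm l_i\cdot\bm W)\Bigr|\le12N^2\delta .
\end{equation}
This would place $\tau$ in $\mathcal R$.

Now let $h_\gamma=\sum_{|\bm k|\le K}\gamma_{\bm k}A_{\bm k}e^{-i\bm k\cdot\bm w}$ be the part of the signal that the template follows, and set
\begin{equation}
\epsilon=\frac2T\Bigl(\frac1\delta+\frac{4V}{\delta^2}\Bigr).
\end{equation}
By coplanarity, the diagonal terms of $\|h_\gamma\|^2$ sum to at most $\int P_*+|\mathcal R|\sum_{\bm k}\BV{A_{\bm k}}^2$. For an off-diagonal term we apply Eq.~\eqref{eq:parts} with $d=(\bm k-\bm k')\cdot\bm\Omega$. Here $\Var d\le2V$ and $\BV{\gamma_{\bm k}\gamma_{\bm k'}}\le1+2V/\delta$, and the set $|d|<\delta$ lies in $\mathcal R$. The term is therefore at most $(|\mathcal R|+\epsilon)\BV{A_{\bm k}}\BV{A_{\bm k'}}$. Summing gives
\begin{equation}
\|h_\gamma\|^2\le\int_0^1P_*\,\dd\tau+\mathcal A^2(|\mathcal R|+\epsilon).
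\end{equation}
For the part that the template does not follow, we apply Eq.~\eqref{eq:parts} with $d=\bm k\cdot\bm\Omega-\bm l\cdot\bm W$ and $f=(1-\gamma_{\bm k})A_{\bm k}\cdot B_{\bm l}^*$. Since $f=0$ wherever $|d|<\delta$, only the second term survives, and
\begin{equation}
|(h_K-h_\gamma,g_N)|\le\mathcal AC\epsilon .
\end{equation}
The tails obey $\|g-g_N\|\le C/N$ and $\|h-h_K\|\le\mathcal A_K\equiv\sum_{|\bm k|>K}\BV{A_{\bm k}}$, and $\|h_K-h_\gamma\|\le\mathcal A$. We insert these estimates into
\begin{equation}
(h,g)=(h_\gamma,g)+(h_K-h_\gamma,g_N)+(h_K-h_\gamma,g-g_N)+(h-h_K,g)
\end{equation}
and use the Cauchy--Schwarz inequality. For every $g\in\mathcal S_C$ and all $T$, $\delta$, $K$ and $N$,
\begin{equation}
(h,g)\le\Bigl[\int_0^1P_*\,\dd\tau+\mathcal A^2(|\mathcal R|+\epsilon)\Bigr]^{1/2}
+\mathcal AC\Bigl(\epsilon+\frac1N\Bigr)+\mathcal A_K .
\label{eq:finiteT}
\end{equation}

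Choose $\delta=T^{-1/3}$ and let $T\to\infty$. Then $\epsilon\to0$. Also $|\mathcal R|\to0$, because $\mathcal R$ involves finitely many $\bm k$ and the inspiral is nonresonant. By Eq.~\eqref{eq:parts}, each off-diagonal term of $\|h\|^2$ tends to zero, and dominated convergence gives $\|h\|^2\to\int P$. Letting $K,N\to\infty$ proves Eq.~\eqref{eq:main}.

If signal and template have finitely many harmonics and the resonances are crossed transversally, then $|\mathcal R|=O(\delta)$ and the correction to Eq.~\eqref{eq:main} is $O(T^{-1/3})$. The proof also allows $\bm\Omega$ to depend on $T$, provided it converges uniformly and has uniformly bounded variation. Small frequency corrections, such as those left by resonance crossings~\cite{Flanagan}, therefore do not change the limit.

To prove sharpness, note that the powers on the different planes are equicontinuous in $\tau$, since $\mathcal A$ is finite. We can thus divide $[0,1]$ into finitely many intervals and choose on each a plane $\Pi$ whose power is uniformly as close to $P_*$ as desired. On each interval, take a basis $\bm e_1,\bm e_2$ of $\Pi\cap\mathbb Z^3$ and set $\bm W=(\bm e_1\cdot\bm\Omega,\bm e_2\cdot\bm\Omega)$. Let $g_0$ consist of the lines of $h_K$ in $\Pi$. It has the form~\eqref{eq:two}, with constant phases on each interval absorbed into the $B_{\bm l}$. By Eq.~\eqref{eq:parts}, both $(h,g_0)$ and $\|g_0\|^2$ tend to the integrated power of the retained lines. Hence $g_0/\|g_0\|$ belongs to a fixed $\mathcal S_C$ for large $T$, and its match is arbitrarily close to $\mathcal F_\infty$. Sharpness refers to the whole two-phase class, and a particular spherical model may do worse.

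Finally, no plane contains three independent vectors $\bm k_i$. Each plane thus misses one of the pairs $\pm\bm k_i$, and
\begin{equation}
P-P_*\ge2\min_{i=1,2,3}|A_{\bm k_i}|^2 .
\label{eq:three}
\end{equation}
Section~\ref{sec:rank} supplies such a triple with nonzero amplitudes at every nonresonant $\tau$, for all but countably many $\Theta$. By Fubini's theorem, $P>P_*$ at almost every $\tau$ for almost every $\Theta$. This proves $\mathcal F_\infty<1$.

Equation~\eqref{eq:main} takes a simple form in two regimes. At small inclination, let $P_{\rm side}$ be the power in all lines with $k_\theta\neq0$. Suppose that two independent pairs $\pm\bm k$ with $k_\theta=0$ each carry more power than $P_{\rm side}$. Every other plane misses one of these pairs, so the plane $k_\theta=0$ is optimal. If this holds throughout the inspiral,
\begin{equation}
1-\mathcal F_\infty^2=\frac{\int P_{\rm side}\,\dd\tau}{\int P\,\dd\tau}.
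\end{equation}
The mismatch is then about half the sideband fraction. This has the same form as the small-inclination limit of Ref.~\cite{Huang}, but it now holds for the full Teukolsky signal and against templates with any multipole content.

In the weak field, the signal is the quadrupole radiation of a slowly precessing ellipse. After a change of lattice basis, its lines lie at $n\Omega_r+m'(\Omega_\theta-\Omega_r)+m\Omega_{\rm nod}$ with $m'=0,\pm2$ and $|m|\le2$. Let $f_0$ be the fraction of the power with $m'=0$. At leading order the noise weight depends only on $n$. Rotating the quadrupole tensor then shows that the power with $m'=2$ is distributed as a product $\alpha_n\beta_m$ of normalized weights. The $\alpha_n$ are the noise-weighted Keplerian harmonic powers~\cite{Peters}, and
\begin{equation}
\beta_m\propto[d^2_{m2}(\iota)]^2\bigl\{[d^2_{m2}(\Theta)]^2+[d^2_{m,-2}(\Theta)]^2\bigr\},
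\end{equation}
where $d^2_{mm'}$ are Wigner functions. The lines with $m'=-2$ are the complex conjugates.

A plane through the origin meets the layer $m'=2$ in at most a straight line of the $(n,m)$ grid. Either $m$ is constant on that line, or the line contains at most one point for each $m$. It therefore captures at most $\max_m\beta_m$ or $\max_n\alpha_n$, respectively, and both values are attained. Hence
\begin{equation}
(1-f_0)\,\Xi\le\frac{P_*}{P}\le f_0+(1-f_0)\,\Xi,\qquad
\Xi=\max\Bigl\{\max_m\beta_m,\ \max_n\alpha_n\Bigr\}.
\end{equation}
For $\Theta=45^\circ$, $\max_m\beta_m=0.979$, $0.823$ and $0.436$ at $\iota=10^\circ$, $30^\circ$ and $60^\circ$. When this entry dominates and $f_0$ is negligible, the mismatches are $0.011$, $0.093$ and $0.34$. At small eccentricity the other entry dominates, because a template can then use its second phase to follow the nodal sidebands of one radial harmonic. A test based on symmetry alone thus needs eccentricity as well as inclination.

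\subsection{A three-track null test}
\label{sec:tracks}

The constants in Eq.~\eqref{eq:finiteT} are too conservative for a numerical forecast. For finite data it is more efficient to test the two-phase form on the measured frequencies. Suppose that three lines of one source are followed in time, with frequencies $f_i(\tau)$. Under the null hypothesis each is a linear combination of the two components of $\bm W$. There is then a constant vector $\bm c\neq0$ with
\begin{equation}
c_1f_1(\tau)+c_2f_2(\tau)+c_3f_3(\tau)=0\qquad\text{for all }\tau .
\label{eq:null}
\end{equation}
The harmonic numbers need not be known or bounded. The relation is preserved by a common averaging window, and by a common redshift or Doppler factor.

For three Kerr lines with independent $\bm k_i$, Eq.~\eqref{eq:null} holds only if $\Omega_r$, $\Omega_\theta$ and $\Omega_\varphi$ are linearly dependent functions of time. Their determinant at three epochs is
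\begin{equation}
\Omega_r^{(1)}\Omega_r^{(2)}\Omega_r^{(3)}\,\mathcal D,\qquad
\mathcal D=\det\bigl(1,\ q_\theta^{(b)},\ \nu^{(b)}\bigr)_{b=1,2,3}.
\end{equation}
The null hypothesis is therefore violated whenever the inspiral traces a curve in the $(q_\theta,\nu)$ plane that is not a straight line. We establish this in three cases.

First, in the weak field, Eq.~\eqref{eq:weak} gives
\begin{equation}
\mathcal D=6a\,(u_2-u_1)(u_3-u_1)(u_3-u_2)(u_1u_2+u_1u_3+u_2u_3)+O(u^6).
\label{eq:Dweak}
\end{equation}
At fixed ratios of three distinct $u_b$, the first term is of order $u^5$. Thus $\mathcal D\neq0$ at large $p$, however $e$ and $x$ evolve within a compact range.

Second, in the limit of small eccentricity and inclination, the frequencies at any radius are~\cite{Merloni}
\begin{equation}
|\Omega_\varphi|=\frac{u^3}{1+sau^3},\qquad
\frac{\Omega_r^2}{\Omega_\varphi^2}=1-6u^2+8sau^3-3a^2u^4,\qquad
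\frac{\Omega_\theta^2}{\Omega_\varphi^2}=1-4sau^3+3a^2u^4 .
\label{eq:epi}
\end{equation}
A linear relation on any interval of stable radii extends analytically to $u\to0$. There $\Omega_r/|\Omega_\varphi|=1-3u^2+\dots$ and $\Omega_\theta/|\Omega_\varphi|=1-2sau^3+\dots$, so the relation is trivial. Every such interval therefore contains three radii with $\mathcal D\neq0$. By continuity this persists for sufficiently small $e$ and $\sin\iota$, for any law of radiation reaction.

Third, take arbitrary $e$ and $\iota$. Suppose that $\mathcal G$ is analytic on $\mathcal U$ and reduces to the Newtonian quadrupole law at large $p$, as post-Newtonian flux models do. The Wronskian $\det(\bm\Omega,\bm\Omega',\bm\Omega'')$, with primes denoting $\mathcal G\cdot\partial_I$, is then analytic on $\mathcal U$. If it vanished identically, the three frequencies would be linearly dependent along every inspiral, because they are analytic in $\tau$. This contradicts Eq.~\eqref{eq:Dweak} for an inspiral passing through $p=p_0$, $p_0/2$ and $p_0/4$ with $p_0$ large. The Wronskian is thus nonzero for almost every initial orbit, and its zeros along the resulting inspiral are isolated. Such an inspiral violates Eq.~\eqref{eq:null} on every time interval.

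To include noise, let $\hat f_{bi}$ be the measured frequency of track $i$ at epoch $b=1,\dots,n_e$. We assume independent Gaussian errors $\sigma_{bi}$ and systematic offsets $\Delta_{bi}$, and set $\mathcal B^2=\sum_{b,i}\Delta_{bi}^2/\sigma_{bi}^2$. The offsets allow for the slowly drifting phases of the amplitudes, which shift the frequencies by $O(1/T)$. Following the usual approach to rank testing~\cite{Anderson}, define
\begin{equation}
\Lambda=\min_{\bm c\neq0}\sum_{b=1}^{n_e}\frac{\bigl(\sum_ic_i\hat f_{bi}\bigr)^2}{\sum_ic_i^2\sigma_{bi}^2}.
\end{equation}
For each $\bm c$, the square root of the sum is a seminorm of the data. By the Cauchy--Schwarz inequality it is at most $(\sum_{b,i}\hat f_{bi}^2/\sigma_{bi}^2)^{1/2}$. Under the null hypothesis, evaluate it at the vector $\bm c$ of Eq.~\eqref{eq:null}. The signal drops out, the noise gives $n_e$ independent unit Gaussians, and the offsets add at most $\mathcal B$. For any $\lambda>0$,
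\begin{equation}
\Pr\bigl(\sqrt\Lambda>\lambda+\mathcal B\bigr)\le\Pr\bigl(\chi^2_{n_e}>\lambda^2\bigr)
\qquad\text{for every two-phase source.}
\label{eq:fap}
\end{equation}
For a Kerr source with noiseless value $\Lambda_0$, the triangle inequality gives instead
\begin{equation}
\Pr\bigl(\sqrt\Lambda<\sqrt{\Lambda_0}-\mathcal B-\lambda\bigr)\le\Pr\bigl(\chi^2_{3n_e}>\lambda^2\bigr).
\end{equation}

The size of the effect follows from Eq.~\eqref{eq:epi}. Take a prograde orbit with $a=0.5$ and $M=10^6M_\odot$, and the tracks $2\Omega_\varphi$, $2\Omega_\varphi+\Omega_r$ and $\Omega_\varphi+\Omega_\theta$. At three radii the frequencies are
\begin{equation}
\begin{array}{c|ccc}
r&\Omega_\varphi&\Omega_r/\Omega_\varphi&\Omega_\theta/\Omega_\varphi\\ \hline
10&0.031131&0.720410&0.971728\\
6&0.065803&0.501330&0.940612\\
5&0.085614&0.357451&0.922559
\end{array}
\end{equation}
The $3\times3$ matrix of the track angular frequencies has a determinant of modulus $1.83\times10^{-7}$, and its adjugate has Frobenius norm $3.46\times10^{-3}$. Their ratio bounds its smallest singular value from below by $5.29\times10^{-5}$, which corresponds to $1.7\,\mu$Hz. For equal errors $\sigma$, $\sqrt{\Lambda_0}$ is this singular value divided by $\sigma$, so $\sigma=0.1\,\mu$Hz gives $\sqrt{\Lambda_0}\ge17$. For a line followed over a window $T_w$ with signal-to-noise ratio $\rho_\ell$, the error is $\sqrt{12}/(2\pi\rho_\ell T_w)$~\cite{Huang}, which equals $0.1\,\mu$Hz at $\rho_\ell T_w\simeq64$ days. This example uses the limiting frequencies and assumes that both sidebands are detected. It indicates the precision required and is not a detection forecast.

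\section{Conclusions}
\label{sec:conclusions}

We have examined which feature of an EMRI waveform excludes spherical symmetry once all multipoles are present. The number of combs does not. A generic Schwarzschild geodesic radiates infinitely many, and an $r$--$\theta$ periodic Kerr orbit has exactly the two-phase structure that spherical symmetry allows.

The number of independent phases does. The divergence of the curvature at the orbiting body forces all three phases of a nonresonant Kerr orbit into its radiation, and almost every inspiral is nonresonant. In the limit of small mass ratio, a two-phase template can then recover only the power on one lattice plane at a time. Equation~\eqref{eq:main} gives the resulting fitting factor exactly, for any spin, eccentricity and inclination in the stated ranges and for any locally Lipschitz law of radiation reaction. For finite data, three tracks provide a test whose false-alarm probability is bounded by Eq.~\eqref{eq:fap} uniformly over all two-phase sources.

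The null hypothesis assumes an isolated, adiabatic inspiral of a structureless body. A third body, or long-lived oscillations of the central object, could supply an additional phase. The fitting factor is an asymptotic result. The violation of the three-track relation has been shown at general strong-field eccentricity and inclination only for analytic flux laws, a restriction that Eq.~\eqref{eq:main} does not need. Evaluating $P_*$ with numerical Teukolsky amplitudes would give the distances to which space-borne detectors can apply the test.

\begin{thebibliography}{99}
\bibitem{LISA} P.~Amaro-Seoane et al., arXiv:1702.00786.
\bibitem{Taiji} W.-R.~Hu and Y.-L.~Wu, Natl. Sci. Rev. \textbf{4} (2017) 685.
\bibitem{TianQin} J.~Luo et al., Class. Quant. Grav. \textbf{33} (2016) 035010.
\bibitem{BarackCutler} L.~Barack and C.~Cutler, Phys. Rev. D \textbf{69} (2004) 082005.
\bibitem{Babak17} S.~Babak et al., Phys. Rev. D \textbf{95} (2017) 103012.
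\bibitem{Ryan} F.~D.~Ryan, Phys. Rev. D \textbf{52} (1995) 5707.
\bibitem{Fransen} K.~Fransen and D.~R.~Mayerson, \emph{On detecting equatorial symmetry breaking with LISA}, arXiv:2201.03569.
\bibitem{Muguruza} P.~F.~Muguruza and C.~F.~Sopuerta, \emph{Probing Kerr symmetry breaking with LISA extreme-mass-ratio inspirals}, arXiv:2604.06053.
\bibitem{Levin} J.~Levin and G.~Perez-Giz, Phys. Rev. D \textbf{77} (2008) 103005.
\bibitem{Grossman} R.~Grossman, J.~Levin and G.~Perez-Giz, Phys. Rev. D \textbf{85} (2012) 023012.
\bibitem{Huang} Y.-H.~Huang, S.~Guo, Y.~Liang, L.~Wen and K.~Lin, \emph{Gravitational waves from inclined orbits around Kerr black holes}, arXiv:2610.31697.
\bibitem{Huang2} Y.-H.~Huang, S.~Guo, Y.~Liang, L.~Wen and K.~Lin, \emph{Gravitational waveforms from periodic orbits around Kerr black holes}, arXiv:2612.13206.
\bibitem{Drasco} S.~Drasco and S.~A.~Hughes, Phys. Rev. D \textbf{73} (2006) 024027.
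\bibitem{Hinderer} T.~Hinderer and \'E.~\'E.~Flanagan, Phys. Rev. D \textbf{78} (2008) 064028.
\bibitem{Hughes21} S.~A.~Hughes, N.~Warburton, G.~Khanna, A.~J.~K.~Chua and M.~L.~Katz, Phys. Rev. D \textbf{103} (2021) 104014.
\bibitem{Wang} Y.~Wang, Y.~Shang and S.~Babak, \emph{EMRI data analysis with a phenomenological waveform}, arXiv:1207.4956.
\bibitem{Speri} L.~Speri et al., \emph{Ab uno disce omnes: Single-harmonic search for extreme mass-ratio inspirals}, arXiv:2510.20891.
\bibitem{Fantoccoli} F.~Fantoccoli, L.~Speri, B.~Depoorter and J.~R.~Gair, \emph{Simulation-based inference on EMRI frequency tracks: harmonic identification and parameter constraints from search outputs}, arXiv:2611.14255.
\bibitem{Glampedakis} K.~Glampedakis and S.~Babak, Class. Quant. Grav. \textbf{23} (2006) 4167.
\bibitem{Brown} D.~A.~Brown, A.~Lundgren and R.~O'Shaughnessy, arXiv:1203.6060.
\bibitem{Fairhurst} S.~Fairhurst et al., \emph{Two-harmonic approximation for gravitational waveforms from precessing binaries}, arXiv:1908.05707.
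\bibitem{Schmidt} W.~Schmidt, Class. Quant. Grav. \textbf{19} (2002) 2743.
\bibitem{Anosov} D.~V.~Anosov, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{24} (1960) 721.
\bibitem{Stein} L.~C.~Stein and N.~Warburton, Phys. Rev. D \textbf{101} (2020) 064007.
\bibitem{Teukolsky} S.~A.~Teukolsky, Astrophys. J. \textbf{185} (1973) 635.
\bibitem{PPV} E.~Poisson, A.~Pound and I.~Vega, Living Rev. Rel. \textbf{14} (2011) 7.
\bibitem{Kludge} S.~Babak, H.~Fang, J.~R.~Gair, K.~Glampedakis and S.~A.~Hughes, Phys. Rev. D \textbf{75} (2007) 024005.
\bibitem{Poisson} E.~Poisson, Phys. Rev. D \textbf{47} (1993) 1497.
\bibitem{Apostolatos} T.~A.~Apostolatos, Phys. Rev. D \textbf{52} (1995) 605.
\bibitem{Flanagan} \'E.~\'E.~Flanagan and T.~Hinderer, Phys. Rev. Lett. \textbf{109} (2012) 071102.
\bibitem{Peters} P.~C.~Peters and J.~Mathews, Phys. Rev. \textbf{131} (1963) 435.
\bibitem{Merloni} A.~Merloni, M.~Vietri, L.~Stella and D.~Bini, \emph{On gravitomagnetic precession around black holes}, astro-ph/9811198.
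\bibitem{Anderson} T.~W.~Anderson, Ann. Math. Statist. \textbf{22} (1951) 327.
\end{thebibliography}
\end{document}
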